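# Inverse-Ackermann Bounds for Longest Common Extensions over General Alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $n$ online longest common extension queries on a string of length $n$ can be answered deterministically in $O(n\alpha(n)^2)$ total time, using only $O(n)$ equality tests between symbols. The best previous bounds were $O(n\log\log n)$ for ordered alphabets and $O(n\log n)$ for unordered alphabets. We also prove that $\Omega(n\alpha(n))$ time is necessary, even for ordered alphabets and Las Vegas algorithms. Both bounds extend to larger numbers of queries, and together they determine when constant amortized query time is possible.

## 1. Introduction

For a string $w[0..n)$, let $\mathrm{LCE}(i,j)$ be the length of the longest common prefix of the suffixes starting at $i$ and $j$. Queries arrive online, and we measure total time, including preprocessing. The machine is a word RAM with $\Theta(\log n)$-bit words. It accesses symbols only through equality tests (a *general unordered alphabet*) or three-way comparisons (a *general ordered alphabet*).

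### Previous results

Kosolobov [11] answered $O(n)$ queries over an ordered alphabet in $O(n\log^{2/3}n)$ time. Gawrychowski, Kociumaka, Rytter and Waleń [9] answered $q$ queries with $O(n+q)$ comparisons, in time

- $O(q\log\log n+n\log^*n)$ for ordered alphabets, and
- $O(q\log n+n\log^*n)$ for unordered alphabets.

To my knowledge, these are the best known bounds for arbitrary queries. Faster algorithms exist for restricted queries. Crochemore et al. [3] answer $n$ *non-crossing* queries in $O(n\alpha(n))$ time. Ellert and Fischer [4] answer the particular queries needed to compute runs in $O(n)$ time, which proves Kosolobov's conjecture on runs. The optimal square detection algorithm of Ellert, Gawrychowski and Gourdel [5] still builds on [9], which it cites as the best known general method. These works leave open whether $n$ arbitrary queries can be answered in linear time.

### New results

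Let $A_0(x)=x+1$ and $A_{k+1}(x)=A_k^{(x+1)}(x)$, where the superscript denotes iteration. For $p\ge n$, define the inverse Ackermann function by
$$\alpha(p,n)=\min\{k\ge1:A_k(\lfloor p/n\rfloor)\ge n\},\qquad \alpha(n)=\alpha(n,n).$$
This agrees with the other standard definitions up to a constant factor.

**Theorem 1.** Over a general unordered alphabet, $q$ online LCE queries can be answered deterministically with $O(n+q)$ equality tests in time
$$O(n\alpha+q\alpha^2),\qquad\text{where }\alpha=\alpha(n+q,n).$$

Since $\alpha(n\log^*n,n)=O(1)$, padding with dummy queries shows that the time is also $O(q+n\log^*n)$. So both the $\log\log n$ factor and the $\log n$ factor of [9] disappear.

**Theorem 2.** For $q\ge n$, every deterministic or Las Vegas algorithm for $q$ online LCE queries over a general ordered alphabet needs expected time $\Omega(q\,\alpha(q,n))$ on some input. This holds even in the cell-probe model with $O(\log n)$-bit cells and addresses.

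In particular, $n$ queries cannot be answered in linear time. For $q\ge n$ and either kind of alphabet, time $O(q)$ is achievable if and only if $\alpha(q,n)=O(1)$. In general, a gap of one factor $\alpha$ remains.

### Techniques and credit

The upper bound combines structures that guess a lower bound on the answer and can be wrong only a limited number of times. Difference covers [2, 12], strings of blocks, and the use of union–find to remember equalities follow [9, 11]. The Ackermann hierarchy of scales follows the range-query constructions of Yao [16] and Alon and Schieber [1]. We also use heavy paths [14] and tabulation of small sets in the style of [8].

The lower bound adapts the chronogram method of Fredman and Saks [6]. Kaplan, Shafrir and Tarjan [10] extended that union–find bound to Boolean queries. We separate sets of memory cells as Pătraşcu and Demaine [13] do. The additional difficulty here is that the algorithm can inspect the input through comparisons.

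## 2. Tools

Logarithms are binary and $n$ is sufficiently large. For $x\ge1$, the value $A_k(x)$ increases in both arguments, and
$$A_k(x)>x+k,\qquad A_{k+1}(x)\ge A_k(A_k(x)),\qquad A_2(x)\ge2^{x+1},\qquad A_3(x)\ge2^{2^{x+1}}\ge4^{x+1}.\tag{1}$$

We extend $w$ in both directions by new, pairwise distinct sentinels, and consider only queries with $i\ne j$. A pair $x\ne y$ has *context* $t$ if $w[x-t..x)=w[y-t..y)$. We write $\mathrm{lcp}$ for the length of the longest common prefix of two strings.

**Union–find [15].** A sequence of $s\ge N$ operations on $N$ elements takes $O(s\,\alpha(s,N))$ time. We may regard sets as lists that Union concatenates, and have Find also return the element's index in its list. To do so, store index differences on the parent pointers.

**Nearest common ancestors [7, Theorem 4.1].** In a tree that grows by adding leaves, additions and nearest common ancestor queries take $O(1)$ amortized time.

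**The slow oracle [9, Lemma 6.3 and Theorem 7.2 of the arXiv version].** An online sequence of $r$ queries $\min(\mathrm{LCE}(i_t,j_t),c_t)$ can be answered in time $O((n+s)\alpha(n+s,n))$, where $s=\sum_t(1+\log c_t)$. The algorithm accesses symbols through $O(n+r)$ equality tests.

**Difference covers.** For a power of four $t=r^2$, let
$$C_t=\{x:\ x\bmod t<r\ \text{ or }\ r\mid x\}.$$
This set is $t$-periodic and has density at most $2/\sqrt t$. Ranks in it are computable in constant time. If $\delta\equiv((i-j)\bmod r)-i\pmod t$, then $i+\delta,j+\delta\in C_t$. So any pair can be shifted into $C_t$ by less than $t$, either forwards or backwards.

**Steps.** Until the end of Section 4 we count *steps*. A RAM operation or a union–find operation is one step. A slow-oracle call with cap $c$ is $1+\log c$ steps.

**Predictors.** A *predictor* for queries with nonnegative integer answers has two operations.

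- **Guess** takes $O(1)$ steps and returns a nonnegative lower bound on the answer.
- **Correct** may be called on the most recently guessed query, provided that the guess was too small.

A predictor has *budget* $M$ if initialization, insertions and all corrections together take $O(M)$ steps. In particular, it can be corrected only $O(M)$ times. A single correction need not make the next guess exact.

Strings are represented by constant-size handles. A query comparing a handle with itself is answered directly.

## 3. Three predictors

### 3.1 Few strings of arbitrary length

**Lemma 3.** Let $X$ be a collection of at most $S$ strings, $S\ge2$, inserted online. Suppose that the lcp of any two can be computed in $\kappa\ge1$ steps. Then lcp queries on $X$ have a predictor with budget $\kappa|X|\log^4S$.

*Proof.* Append a private end marker to each string. Given a string $p$, say that $x$ and $y$ lie in the same *$p$-branch* if $x=y$ or $\mathrm{lcp}(x,y)>\mathrm{lcp}(x,p)$. This is an equivalence relation. The value $\mathrm{lcp}(\cdot,p)$ is constant on each branch, and $\{p\}$ is a branch.

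**Medians.** Call $p\in C$ a *median* of $C$ if every prefix shared by more than half of $C$ is a prefix of $p$. If $m=|C|\ge2$, each $p$-branch then contains at most $m/2$ members of $C$.

A median can be found in $O(\kappa m\log m)$ steps. The majority prefixes form a chain, and the longest is a majority prefix of one of the two halves of $C$. Compute medians of both halves recursively. Choose the one for which the $(\lfloor m/2\rfloor+1)$-th largest lcp with members of $C$ is larger.

**The tree.** We maintain a tree whose leaves are the strings, and identify a node with its set of leaves. Each internal node $C$ has a pivot $p_C\in C$, and each child of $C$ lies within one $p_C$-branch. One branch may be spread over several children. We store $d_C(x)=\mathrm{lcp}(x,p_C)$ for $x\in C$. The guess is
$$\gamma(x,y)=\min(d_C(x),d_C(y)),$$
where $C$ is the nearest common ancestor of $x$ and $y$. It is a lower bound on $\mathrm{lcp}(x,y)$, and it is exact unless $x$ and $y$ lie in the same $p_C$-branch.

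To *build* a tree from a list of at least two strings, choose a median as the pivot. Cut the list into maximal contiguous pieces that each lie in one branch, and build the pieces recursively. For $m$ strings this takes $O(\kappa m\log^2S)$ steps.

To *flatten* a subtree, list its leaves in depth-first order, sorting the children of each node $C$ by $d_C$.

Flattening and then building never decreases a guess, whatever pivots are used. Indeed, all strings from $x$ to $y$ in the flattened list share a prefix whose length is the old $\gamma(x,y)$. When a cut separates $x$ from $y$, this must be a prefix of the pivot, since otherwise all those strings would lie in one branch.

**Updates.** An inserted string becomes a child of the root.

For a correction, let $U$ and $V$ be the children of $C$ containing the two strings, with $|U|\le|V|$. They lie in the same $p_C$-branch. Remove $U$, flatten it, and cut the list according to $p_V$. Build the pieces and attach them as children of $V$. Here a leaf that receives children is first turned into a node whose pivot and only child is its string.

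Whenever a node reaches twice the size it had when built, flatten and rebuild it.

No update decreases a guess. A node of current size $m$ that was built at size $m_0>m/2$ has branches of size at most $m-m_0/2\le3m/4$. Hence the depth is $O(\log S)$.

Each string stores its ancestors and its values $d_C$ in an array indexed by depth. New subtrees are added top-down, and replaced nodes are left unused in the nearest common ancestor structure. So Guess takes $O(1)$ steps.

Each rebuilding is paid for by the growth of the rebuilt node. The total cost is therefore
$$O\Big(\kappa\log^2S\cdot\big(|X|+\textstyle\sum|U|\big)\Big),$$
where the sum is over all corrections. It remains to prove that $\sum|U|=O(|X|\log^2S)$.

**The potential.** For the analysis only, take a heavy-path decomposition of the trie of the final collection. Let $L(x)$ be the set of values $\mathrm{lcp}(x,z)$, where $z$ is the leaf ending a heavy path that meets the path of $x$. Then $|L(x)|\le1+\log S$. For the strings inserted so far, put
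$$N(x,e)=1+|\{y\ne x:\gamma(x,y)\ge e\}|,\qquad \Phi=\sum_x\sum_{e\in L(x)}\log N(x,e).$$
No term of $\Phi$ ever decreases, and $\Phi=O(|X|\log^2S)$. We show that a correction increases $\Phi$ by $\Omega(|U|)$.

Let $d$ be the common value of $d_C$ on $U\cup V$. These strings share a prefix of length $d+1$. Let $z$ end the heavy path through that prefix, and put $e(x)=\mathrm{lcp}(x,z)$. For $x\in U\cup V$ we have $e(x)\in L(x)$ and $e(x)>d$.

Before the correction, a guess between a member of $U$ and a nonmember is at most $d$. This is immediate for nonmembers inside $C$. For the others, note that $d_{C'}(x)<d_C(x)$ for every proper ancestor $C'$ of $C$, because $C$ lies in one $p_{C'}$-branch. Thus $N(x,e(x))\le|U|$ for $x\in U$, and no member of $V$ is counted. The symmetric statement holds for $V$.

Let $p$ be the old pivot of $V$. After the correction,
$$\gamma(x,y)\ge\min(e(x),e(y),e(p))\qquad(x\in U,\ y\in V).\tag{2}$$
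The strings $y\in V$ with $e(y)>e(p)$ lie in one $p$-branch. So at least $|V|/4$ members of $V$ have $e(y)\le e(p)$. Let $\theta\le e(p)$ be the $\lceil|V|/4\rceil$-th smallest value of $e$ on $V$. There are two cases.

- At least half of $U$ has $e(x)\le\theta$. At least $3|V|/4$ members of $V$ have $e(y)\ge\theta$. By (2), $N(x,e(x))$ grows by a factor of at least $7/4$ for each such $x$.
- At least half of $U$ has $e(x)>\theta$. At least $|V|/4$ members of $V$ have $e(y)\le\theta$. By (2), each of them increases $\log N(y,e(y))$ by at least $\log(1+|U|/(2|V|))\ge|U|/(2|V|)$.

In both cases $\Phi$ grows by at least $|U|/8$. ∎

Disjoint collections can be merged by inserting the members of the smaller into the larger. If sizes remain at most $S$, each string is inserted $O(\log S)$ times. The budget is then $\kappa\log^5S$ per string.

### 3.2 Many short strings

Fix
$$\Lambda=4^\lambda=\Theta(\log^{1/10}n)\quad(\lambda\ge1\text{ an integer}),\qquad T=\lceil\log^{1/3}n\rceil.$$

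The next two predictors share an auxiliary structure. It works with $m$ *tracks*, which are strings of length at most $D=O(\Lambda)$ over an arbitrary alphabet. It never reads their letters.

A *cell* is a position in a track. Each track has a *head*, initially at its first cell, that moves only to the right and may pass the last cell. Every cell before the head has a *name*, which is a handle to a letter equal to the letter of that cell. Equal letters may have different names. Let $\mathrm{rem}(u)$ be the part of track $u$ from its head onwards.

**Lemma 4.** One can maintain values $0\le\mu(u,v)\le\mathrm{lcp}(\mathrm{rem}(u),\mathrm{rem}(v))$ for $u\ne v$, each readable in $O(1)$ steps, under the following operations.

- $\mathrm{Raise}(u,v)$ is allowed when $\mu(u,v)<\mathrm{lcp}(\mathrm{rem}(u),\mathrm{rem}(v))$.
- $\mathrm{Advance}(u,\nu)$ is allowed when $\nu$ is a name for the letter at the head of $u$. It moves that head one cell forward.

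Both operations may move other heads. Any sequence of them takes $O(mD)$ steps in total. The structure itself issues at most $mD/T$ new names. It uses tables that are shared by all instances and built in $o(n)$ time.

*Proof.* We maintain that, for each $i\ge0$, the relation "$u=v$ or $\mu(u,v)>i$" is an equivalence relation $\equiv_i$. Initially $\mu=0$. The classes of $\equiv_0$ are called *clusters*. Between operations they have fewer than $T$ members.

All heads in a cluster see the same letter. To *pop* a cluster with a name $\nu$, give that name to all its head cells and advance the heads. Then decrease $\mu$ by one within the cluster, and split it into its new clusters.

Advance pops the cluster of $u$.

Raise, with $i=\mu(u,v)$, merges the $\equiv_i$-classes of $u$ and $v$, changing $\mu$ from $i$ to $i+1$ between them. If this creates a cluster of size at least $T$, we issue a new name for its head letter and pop it. Each resulting cluster lies within one of the two merged clusters, so it has fewer than $T$ members.

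Each cell is named once, and each issued name is given to at least $T$ cells. This bounds the number of names.

To count Raise operations, call the unnamed cells at distance $i$ from the heads of $u$ and $v$ equivalent when $u\equiv_i v$. There are initially at most $mD$ classes of cells. A Raise merges two classes, and a pop deletes one class and preserves the others. So there are at most $mD$ operations.

For the implementation, keep clusters as union–find lists. The matrix of $\mu$ on a cluster has $O(T^2\log\Lambda)=o(\log n)$ bits and is stored in one word. Tables let us read an entry, merge classes, join two matrices, and extract the classes and matrices resulting from a pop, in constant time per item. A pop creates fresh union–find elements for its tracks. It costs $O(1)$ steps per newly named cell. ∎

**Lemma 5.** Consider at most $m\le n^{O(1)}$ strings of length at most $D=O(\Lambda)$, inserted online. Suppose that the lcp of any two can be computed in $O(\log n)$ steps. Then lcp queries have a predictor with budget $mD$.

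*Proof.* Give each string a track whose letters are its successive nonempty prefixes. A name is then a handle to a prefix of one of the strings. Insert each newly named prefix, once per issued name, into a second predictor called the *dictionary*.

Consider a query $(u,v)$ whose tracks have $a\le b$ named cells, respectively. If $a>0$, ask the dictionary for a guess $\gamma$ on the names of the two prefixes of length $a$. If $a=0$, put $\gamma=0$. Apply the following rule.

1. If $\gamma<a$, guess $\gamma$. If this is too small, so was the dictionary's guess, and we correct the dictionary.
2. If $\gamma=a<b$, guess $a$. If this is too small, the head cell of $u$ has the same letter as the corresponding cell of $v$, which is named. Call Advance on $u$ with that name.
3. If $\gamma=a=b$, guess $a+\mu(u,v)$. If this is too small, call $\mathrm{Raise}(u,v)$.

Every guess is a valid lower bound. Apart from the dictionary, the budget is $mD$.

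The dictionary holds at most $mD/T=O(m/\log^{7/30}n)$ strings, and they satisfy the hypotheses of the lemma. Implement it recursively. After 30 levels only $O(m/\log^7n)$ strings remain, and Lemma 3 handles them within budget $m$. The recursion has constant depth, so Guess takes $O(1)$ steps. ∎

### 3.3 Extending a match that has context

The next structure locates a mismatch to within $\rho$ positions in a window of length $c$. Its budget does not depend on $c$.

**Lemma 6.** Let $\rho<c\le\sqrt n$ be powers of four with $c/\rho\le\Lambda$. There is a structure with budget $n\rho^{-1/3}$ that supports the following operations for pairs $(x,y)$ with context $5c$.

- Guess returns, in $O(1)$ steps, a value $0\le\gamma\le\min(\mathrm{LCE}(x,y),c)$.
- Correct may then be called if $\gamma<c$ and $\mathrm{LCE}(x,y)\ge\gamma+\rho$.

*Proof.* **Reduction to blocks.** Put $g=c/\rho$. For each residue modulo $\rho$ occurring in $C_\rho$, list the blocks $w[z..z+\rho)$ with $z\in[0,n]$ in that residue class, from left to right. Concatenate these lists into a string $W$ whose letters are blocks, and pad $W$ with sentinels. Its length is $N=\Theta(n/\sqrt\rho)$.

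The last block of each list contains a sentinel, so no match crosses a list boundary. Positions in $w$ and $W$ can be translated in constant time. An LCE query on $W$ with cap $O(g)$ costs $O(\log c)$ steps using the slow oracle.

Call the positions of $W$ in $C_g$ *anchors*. We will construct a predictor for
$$\min(\mathrm{LCE}_W(x,y),2g),\quad\text{where }x,y\text{ are anchors with context }4g\text{ in }W.\tag{3}$$

This suffices. Shift the original pair backwards into $C_\rho$, and then backwards in $W$ into $C_g$. The total shift in $w$ is some $\delta<c$, so a context of $4g$ blocks remains. Given a guess $\gamma'$ for (3), return
$$\gamma=\min(c,\max(0,\gamma'\rho-\delta)).$$
If $\gamma<c$, then $\gamma'\rho\le\gamma+\delta<2c$. If also the original LCE is at least $\gamma+\rho$, then at least $\gamma'+1$ blocks match. Hence $\gamma'$ may be corrected.

From now on, all positions refer to $W$.

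**Tracks.** For each multiple $s$ of $g$ in $[0,N)$, create a track with cells $s,\dots,s+3g-1$. The letter in cell $p$ is the substring $W(p-3g..p]$. The track *of* a position $x$ is the one with $s\le x<s+g$. Apply Lemma 4 to these tracks, at a total cost of $O(N)$ steps.

A name is now a handle to a substring of length $3g$. Whenever a name is issued, insert its $3g$ suffixes into a dictionary implemented by Lemma 5.

**Groups.** Partition the anchors into groups, initially singletons, such that all anchors $x$ in a group have the same $W[x-4g..x)$. A group is *small* if it has fewer than $g^3$ members, and *large* otherwise. Each small group keeps the predictor of Lemma 3 for its strings $W[x..x+2g)$.

When two small groups merge into a large one, choose a representative $r$. Issue $g$ names, for the substrings of length $3g$ ending at $r-1,\dots,r-g$. A large group keeps its representative when it absorbs a small group. Two large groups are never merged.

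When an anchor $x$ first enters a large group, we advance the head of its track to at least $x$. While the head is at $p<x$, call Advance with the name of the substring ending at $r-(x-p)$. This is valid because the letter in cell $p$ lies within $W[x-4g..x)=W[r-4g..r)$.

**Queries.** If $x$ and $y$ are in the same small group, use that group's predictor. If their groups differ and at least one is small, guess $0$. A correction then merges the two groups, which the context permits.

Otherwise both groups are large. Let $u$ and $v$ be the tracks of $x$ and $y$. Their heads are at $x+a$ and $y+b$, where by symmetry $0\le a\le b\le3g$.

If $a>0$, then $W[x..x+a)$ and $W[y..y+a)$ are suffixes of the named letters in cells $x+a-1$ and $y+a-1$. Let $\gamma$ be the dictionary's guess for these suffixes. If $a=0$, put $\gamma=0$. Now apply the three-case rule of Lemma 5, and truncate its guess at $2g$.

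In case 3 we have $u\ne v$, because $x\ne y$. The guess in that case is a lower bound, because equal track letters end with equal letters of $W$. The guesses in cases 1 and 2 are lower bounds by the dictionary's guarantee.

Suppose that a guess $t$ is too small. Then $t<2g$, so cells $x+t$ and $y+t$ exist in their tracks. The context and the inequality $\mathrm{LCE}_W(x,y)>t$ imply that cells $x+i$ and $y+i$ hold equal letters for all $0\le i\le t$. Thus the correction prescribed by the rule is allowed.

**Budget.** There are $O(N/\sqrt g)$ anchors, so the groups cost
$$O\big(Ng^{-1/2}\log^5g\cdot\log(g\rho)\big)=O(N\log(2\rho)).$$
The number of issued names is $O(N/g^2+N/T)$. Each contributes $O(g^2)$ to the dictionary's budget. Since $g^2=O(T)$, that budget is $O(N)$. The total is $O(n\rho^{-1/2}\log(2\rho))=O(n\rho^{-1/3})$. ∎

## 4. Proof of Theorem 1

Fix an integer $B\ge1$ and let $h=\alpha(nB,n)$. We first answer $q$ queries in time
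$$O(nBh+qh^2),\quad\text{with }O(nB+q)\text{ equality tests.}\tag{4}$$
We may assume $B\le\log\log n$, because $B=\lfloor\log\log n\rfloor$ already gives $h\le3$ by (1).

Let $b$ be the largest power of four with $b^2\le B$. Put
$$H=h+3,\qquad e_0=\max(H,\log_4b),\qquad E=\lceil\log_4(\log^{12}n)\rceil.$$
Then $e_0<E$ and $B<16b^2\le4^{b+1}$. By (1), both $A_H(b)$ and $A_H(e_0)$ are at least
$$A_{H-1}(A_{H-1}(b))\ge A_h(4^{b+1})\ge n.\tag{5}$$

### 4.1 The base procedure

The base procedure computes $\min(\mathrm{LCE}(i,j),5\cdot4^{e_0})$.

If $e_0=H$, it calls the slow oracle, which takes $O(H)$ steps.

Otherwise $4^{e_0}=b$, and we apply Lemma 5 to all strings $w[i..i+5b)$ with $0\le i\le n$. If a guess is below the cap, test the next pair of symbols. If they match, correct the guess and repeat.

In either case, $r$ calls take $O(nb+rH)$ steps.

### 4.2 A tree of scales

A node $(k,e)$ has height $k$ and covers the interval of exponents $[e,\min(A_k(e),E)]$. For $k>0$, its children are the nodes
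$$(k-1,\,A_{k-1}^{(i)}(e)),\qquad0\le i\le e,$$
whose second coordinate is below $E$. Their intervals subdivide the parent's interval. The root is $(H,e_0)$, and it covers $[e_0,E]$ by (5). Leaves cover intervals $[e,e+1]$. At most $H+1$ nodes start at any given exponent.

For $e_0<f<E$, take the highest node starting at $f$, and let $e<f$ be the start of its parent. Define
$$\pi(f)=\max(e,f-\lambda).$$

Iterating $\pi$ reaches $e_0$ in $O(H)$ moves. Indeed, at most $E/\lambda=O(1)$ moves subtract $\lambda$. Every other move increases the height of the highest node starting at the current exponent.

Also, each exponent $e$ has at most $H(e+1)+1$ preimages under $\pi$.

### 4.3 Locating the mismatch

The procedure $\mathrm{Ext}_f(x,y)$ requires context $5\cdot4^f$ and returns $\min(\mathrm{LCE}(x,y),4^f)$.

For $f=e_0$ it uses the base procedure. For $f>e_0$ it uses the structure of Lemma 6 with $c=4^f$ and $\rho=4^{\pi(f)}$, and repeats the following.

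1. Obtain a guess $\gamma$. If $\gamma=c$, return $c$.
2. Compute $r=\mathrm{Ext}_{\pi(f)}(x+\gamma,y+\gamma)$. If $r<\rho$, return $\min(c,\gamma+r)$.
3. Otherwise call Correct.

The recursive call has the required context, since $\gamma\le\mathrm{LCE}(x,y)$. If $r<\rho$, then $\gamma+r$ is the exact LCE. If $r=\rho$, the correction is allowed.

### 4.4 Finding the scale

For a node $v$ covering $[e,f]$, the procedure $\mathrm{Up}_v(i,j)$ requires $\ell=\mathrm{LCE}(i,j)\ge5\cdot4^e$. It returns $\min(\ell,6\cdot4^f)$.

At a leaf, it extends the known match by at most 19 consecutive calls to $\mathrm{Ext}_e$, stopping at a mismatch.

At an internal node with $d$ children, let $4^e=a_0<\dots<a_d=4^f$ be the powers of four corresponding to the endpoints of their intervals. For each $z\in C_{a_0}\cap[0,n)$, form a string with the $d-1$ letters
$$w[z..z+5a_1),\ \dots,\ w[z..z+5a_{d-1}).$$
We have $d-1\le e=O(\Lambda)$, and the slow oracle computes the lcp of two such strings in $O(\log n)$ steps. So Lemma 5 gives a predictor with budget $(e+1)n/2^e$.

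Choose $0\le\delta<a_0$ with $i+\delta,j+\delta\in C_{a_0}$, and repeat the following.

1. Obtain a guess $k\in[0,d-1]$ for the strings at $i+\delta$ and $j+\delta$.
2. Call Up on child number $k+1$ with the original pair $(i,j)$. Let $r$ be the result.
3. If $k=d-1$ or $r<6a_{k+1}$, return $r$. Otherwise call Correct.

The child's precondition $\ell\ge5a_k$ follows from the guess if $k>0$, and from our own precondition if $k=0$. A returned value is correct. If we do not return, then
$$\mathrm{LCE}(i+\delta,j+\delta)\ge6a_{k+1}-\delta\ge5a_{k+1},$$
so the guess was too small.

### 4.5 Answering a query

The base procedure, followed if necessary by Up at the root, computes $\min(\mathrm{LCE}(i,j),6\cdot4^E)$.

If the cap is reached, shift the pair forwards into $C_{4^E}$. We keep the predictor of Lemma 3 for the $O(n/\log^6n)$ suffixes starting in this cover. With $\kappa=O(\log n)$, its budget is $n/\log n$. Obtain a guess and test the next pair of symbols. If they differ, we have the answer. Otherwise correct the guess and repeat.

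### 4.6 Running time

Excluding the base procedure, the budgets sum to
$$O\Big(\frac n{\log n}+nH\sum_{e\ge e_0}(e+1)4^{-e/3}\Big)=O(n/H),$$
because $e_0\ge H$. Hence these structures receive $K=O(n/H)$ corrections in total. In particular, all loops terminate.

The recursion has depth $O(H)$. Without corrections it branches only at a leaf of Up, into at most 19 chains. Each correction starts one more recursion of this kind. There are therefore $O(H(q+K))$ loop iterations and $O(q+K)$ base calls. The total is $s=O(nb+qH)$ steps.

We now convert steps to time. Outside the slow oracle, union–find elements are created only within the budgets, so there are $N=O(nb)$ of them. By (1) and (5), $A_{H+1}(b)\ge2^n\ge N$. After padding to at least $Nb$ operations, union–find takes time
$$O((s+Nb)H)=O(nBH+qH^2).$$

Likewise, pad the slow-oracle calls to a total of at least $nB$ steps. They then take time $O((s+nB)h)$.

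There are $O(n+q)$ slow-oracle calls and $O(nb+q)$ direct symbol tests. This proves (4).

Finally, $q$ need not be known in advance. Start with $B=1$. Whenever $n$ plus the number of queries seen reaches $2nB$, double $B$ and start afresh. A phase handles at most $nB$ queries. Halving $B$ increases $h$ by at most one, because $A_{k+1}(B)\ge A_k(2B)$ for $k\ge1$. So the bounds (4) for earlier phases form a geometrically weighted sum. The total is $O(n\alpha+q\alpha^2)$ time with $\alpha=\alpha(n+q,n)$, and $O(n+q)$ equality tests. ∎

## 5. Proof of Theorem 2

The *cost* of a computation is its number of memory probes and symbol comparisons. All state kept between queries is in memory. Saving and restoring the registers of a RAM adds only $O(1)$ probes per query.

We give an input distribution on which every correct deterministic algorithm has expected cost $\Omega(q\,\alpha(q,n))$. Fixing the random bits then gives the Las Vegas bound.

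Put
$$B=\lfloor q/n\rfloor,\qquad J=\lfloor(\alpha(q,n)-7)/2\rfloor.$$
For bounded $J$ the theorem is trivial, since every query takes at least unit time. So assume that $J$ is large. All $o(\cdot)$ terms below refer to $J\to\infty$, which forces $n\to\infty$.

Let $m=2^M$ be the largest power of two with $m(J+1)\le n$. We use $Q=mJB$ queries, so $q/8\le Q\le q$. Any remaining queries are arbitrary and come last.

### 5.1 The distribution

**The schedule.** Define
$$F_0(a)=a+1,\qquad F_{k+1}(a)=F_k^{(4^a)}(a).$$
For $a\ge1$ we have $F_k(a)\le A_{2k+2}(a)$. Indeed, if $F_k\le A_l$ with $l\ge2$, then (1) gives
$$F_{k+1}(a)\le A_{l+1}(4^a)\le A_{l+1}(A_{l+1}(a))\le A_{l+2}(a).$$

Put $R=F_J(J+B)$ and $S=2^R$. Then $R\le A_{2J+2}(J+B)\le A_{2J+3}(B)$. Since $A_{2J+6}(B)<n$, (1) yields
$$J+B\le R\le\log\log\log n,\qquad S\le\log\log n.\tag{6}$$

Build a tree with root $(J,J+B)$. A node $(k,a)$ covers the *rounds* $a+1,\dots,F_k(a)$. For $k>0$ it has the $4^a$ children
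$$(k-1,F_{k-1}^{(i)}(a)),\qquad0\le i<4^a.$$
Each leaf is a single round.

Assign all $Q$ query slots to the root, and divide each node's slots equally among its children, in order. The divisions are exact, because the product of the degrees along a path is a power of two that is at most $4^{RJ}\le m$. Write $|v|$ for the number of slots of node $v$.

**The string.** There are $m$ blocks. Label them by a uniformly random bijection with $\{0,1\}^M$. An *$a$-class* consists of the $2^a$ blocks whose labels agree on bits $a+1,\dots,M$. The $R$-classes are called *families*. Let $x^r$ be the block whose label differs from that of $x$ only in bit $r$.

Give each family an independent, uniformly random infinite binary *key*. The keys are distinct almost surely. A block $x$ whose family has key $K_x$ is the string
$$(1,K_x)\,(2,K_x)\cdots(J,K_x)\,(J+1,x).$$
Symbols are ordered lexicographically, and the first coordinate is called the *column*. Concatenate the blocks in order of $x$, and pad with a largest symbol to obtain $w$.

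**The queries.** For each slot $t$, choose a block $x_t$ independently and uniformly. If $t$ belongs to round $r$, ask for the LCE of the starts of blocks $x_t$ and $x_t^r$. The answer is always $J$. The algorithm nevertheless has to certify this answer, because it must be correct on every string.

We show that the expected cost is at least $QJ/2$. We may assume that it is at most $QJ$.

### 5.2 Epochs

Fix a slot $t$, in round $r$, and a depth $j\in[0,J)$. Let $v=(J-j,a)$ be the node of depth $j$ containing $t$, and let $u$ be its child containing $t$.

Let $\mathcal E_j$ be the set of cells whose last write before slot $t$ occurred during $v$ but before $u$. For fixed $t$, these $J$ sets are disjoint.

For each block $x$, imagine running the query $(x,x^r)$ from the memory state just before slot $t$. Call $x$ *evasive* if this run costs less than $J$ and probes no cell of $\mathcal E_j$.

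We will show that, for each $j$ and a uniformly random $t$,
$$\Pr[x_t\text{ is evasive}]\le1/2.\tag{7}$$

This implies the theorem. If $x_t$ is non-evasive at $k$ depths, its query costs at least $k$, since it either costs at least $J$ or probes $k$ disjoint sets. So (7) gives expected total cost at least $QJ/2$.

### 5.3 A short description of the comparisons

Condition on the labels and on all choices $x_t$. Run the algorithm up to slot $t$, and then run each of the $m$ imagined queries until it finishes or reaches cost $J$.

Expose key bits only as needed. To compare the keys of two different families, scan them until they differ. At each position requiring a new bit, the scan stops with conditional probability $1/2$. Thus a comparison exposes at most four new bits in expectation. The overall expected number of exposed bits is at most $4(QJ+mJ)\le8QJ$.

Let $w^\circ$ be obtained from $w$ by replacing each key with its exposed prefix. Every comparison in the runs above has the same outcome in $w^\circ$ as in $w$.

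Call the outcome of the random experiment *typical* if all of the following hold:

- the total cost of the real execution is at most $100QJ$;
- its cost during $u$ is at most $100J|u|$;
- at most $800QJ$ key bits were exposed.

By Markov's inequality, the first and third conditions each fail with probability at most $1/100$. For a uniformly random $t$, the second fails with probability at most
$$\sum_{u\text{ of depth }j+1}\frac{|u|}{Q}\cdot\frac{\mathbb E[\text{cost during }u]}{100J|u|}\le\frac1{100}.$$

**Lemma 7.** Uniformly in $t$ and $j$, the probability that the outcome is typical and at least $m/10$ blocks are evasive is $o(1)$.

The block $x_t$ is independent of the set of evasive blocks. So the probability in (7) equals the expected fraction of evasive blocks. By Lemma 7, this is at most $0.03+0.1+o(1)$. It remains to prove the lemma.

### 5.4 Proof of Lemma 7

Call the event in the lemma *bad*. Let $N=m/2^a$ be the number of $a$-classes.

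Let $I$ consist of the choices $x_s$ for all slots $s$, together with the maps $x\mapsto x^i$ for $i\le a$. It determines the $a$-classes and all queries before $v$. Given $I$, the last $M-a$ label bits are assigned to the $a$-classes by a uniformly random bijection, because permuting these values preserves $I$.

We describe a decoder that uses $I$ and independent random guesses to predict which $a$-classes share a family.

**The decoder.** It guesses a uniformly random advice string of a fixed length $\beta$, specified below. The advice is meant to encode:

- the exposed prefix for every block, and hence $w^\circ$;
- the address and current content of every cell written during $u$ before slot $t$.

It also chooses a uniformly random set $Z$ of memory addresses. On malformed advice it outputs the empty graph.

Using the guessed $w^\circ$, the decoder simulates the preprocessing and all queries before $v$. It then overwrites the cells listed in the advice. Starting each time from the resulting memory, it simulates the query $(x,y)$ on $w^\circ$ for every pair of distinct blocks.

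It *accepts* a pair if the simulation costs less than $J$, probes no cell of $Z$, and returns $J$. It outputs the graph on the $a$-classes formed by the accepted pairs, omitting loops.

The decoder *succeeds* if this graph contains a forest with $\lceil N/20\rceil$ edges and every edge of the graph lies within a family.

**Success is unlikely.** Fix $I$ and the decoder's guesses. This fixes the graph. Fix a forest of the required size in it, if there is one.

Reveal the last $M-a$ label bits of the forest's non-isolated vertices, parents before children. At most $N/2$ vertices are revealed. Each child therefore lies in its parent's family with conditional probability at most $2^{R-a}/(N/2)=2S/m$. By (6),
$$\Pr[\text{success}]\le(2S/m)^{N/20}=2^{-\Omega(N\log n)}.\tag{8}$$

**On a bad outcome, the right guesses succeed.** Let $P$ be the set of cells probed by the imagined queries of evasive blocks. It is disjoint from $\mathcal E_j$. Suppose that the advice is correct, that $\mathcal E_j\subseteq Z$, and that $Z\cap P=\emptyset$.

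The reconstructed memory agrees with the true memory before slot $t$ outside $\mathcal E_j$. Hence $(x,x^r)$ is accepted for every evasive $x$. Since $r>a$, this pair joins different $a$-classes. At least $N/10$ classes are therefore non-isolated, and a spanning forest has at least $N/20$ edges.

Now take any accepted pair $(x,y)$. Its simulation avoids $\mathcal E_j$. It is therefore the algorithm's true execution on $w^\circ$ when the first $t-1$ queries are followed by $(x,y)$.

This last query makes fewer than $J$ comparisons. So there is a column $i\le J$ in which it never compares two symbols. Form a hybrid string from $w^\circ$ by restoring column $i$ to its contents in $w$.

All earlier comparisons have the same outcomes on the hybrid. Within a column, $w$ and $w^\circ$ agree on them, and across columns the keys do not matter. The comparisons of the last query are also unchanged, by the choice of $i$.

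So the algorithm returns $J$ on the hybrid. By correctness, $K_x=K_y$, and thus $x$ and $y$ are in the same family. The decoder succeeds.

**The right guesses are not too unlikely.** Each family has $S$ blocks, and $|u|\le Q/4^a$. So on a typical outcome, the advice fits into
$$\beta=O\big(SQJ+JQ4^{-a}\log n\big)$$
bits. Moreover, $|\mathcal E_j|+|P|\le100QJ+mJ\le101QJ$. Thus $Z$ is suitable with probability at least $2^{-101QJ}$.

Using $Q=mJB$, $N\ge m/S$, $a\ge J+B$ and (6), we get
$$\frac{\beta+101QJ}{N\log n}=O\left(\frac{S^2J^2B}{\log n}+\frac{J^2B}{2^{J+B}}\right)=o(1).$$
Consequently,
$$\Pr[\text{success}]\ge\Pr[\text{bad}]\cdot2^{-o(N\log n)}.$$
Together with (8), this gives $\Pr[\text{bad}]=o(1)$. Lemma 7 and Theorem 2 follow. ∎

## 6. Remaining questions

The complexity of $n$ online queries lies between $\Omega(n\alpha(n))$ and $O(n\alpha(n)^2)$ for both kinds of general alphabet. I do not know which bound is closer to the truth. The lower bound uses both the online requirement and zero error, so it does not rule out linear time for offline or bounded-error algorithms.

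## References

1. N. Alon, B. Schieber. Optimal preprocessing for answering on-line product queries. Technical report, Tel Aviv University, 1987.
2. S. Burkhardt, J. Kärkkäinen. Fast lightweight suffix array construction and checking. CPM 2003.
3. M. Crochemore, C. S. Iliopoulos, T. Kociumaka, R. Kundu, S. P. Pissis, J. Radoszewski, W. Rytter, T. Waleń. Near-optimal computation of runs over general alphabet via non-crossing LCE queries. SPIRE 2016. arXiv:1606.08275.
4. J. Ellert, J. Fischer. Linear time runs over general ordered alphabets. ICALP 2021. arXiv:2102.08670.
5. J. Ellert, P. Gawrychowski, G. Gourdel. Optimal square detection over general alphabets. SODA 2023. arXiv:2303.07229.
6. M. L. Fredman, M. E. Saks. The cell probe complexity of dynamic data structures. STOC 1989.
7. H. N. Gabow. A data structure for nearest common ancestors with linking. ACM Trans. Algorithms, 2017. arXiv:1611.07055.
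8. H. N. Gabow, R. E. Tarjan. A linear-time algorithm for a special case of disjoint set union. J. Comput. Syst. Sci., 1985.
9. P. Gawrychowski, T. Kociumaka, W. Rytter, T. Waleń. Faster longest common extension queries in strings over general alphabets. CPM 2016. arXiv:1602.00447.
10. H. Kaplan, N. Shafrir, R. E. Tarjan. Meldable heaps and Boolean union-find. STOC 2002.
11. D. Kosolobov. Computing runs on a general alphabet. Inf. Process. Lett., 2016.
12. M. Maekawa. A $\sqrt N$ algorithm for mutual exclusion in decentralized systems. ACM Trans. Comput. Syst., 1985.
13. M. Pătraşcu, E. D. Demaine. Logarithmic lower bounds in the cell-probe model. SIAM J. Comput., 2006.
14. D. D. Sleator, R. E. Tarjan. A data structure for dynamic trees. J. Comput. Syst. Sci., 1983.
15. R. E. Tarjan. Efficiency of a good but not linear set union algorithm. J. ACM, 1975.
16. A. C. Yao. Space-time tradeoff for answering range queries. STOC 1982.
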